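\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\hn}{{\widehat n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\renewcommand{\Re}{\operatorname{Re}}
\let\geq\geqslant
\let\leq\leqslant

\allowdisplaybreaks
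\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Callias Index Formula for Measurable Potentials]{The Callias Index Formula for Measurable Potentials and the Sharp Callias Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Callias index formula
\[
\ind(L)=\frac{1}{2\,[(n-1)/2]!}\Big(\frac{i}{8\pi}\Big)^{(n-1)/2}\int_{\Lambda S^{n-1}}\tr_{\bbC^d}\big(U(dU)^{n-1}\big),\quad U=\sgn(\Phi),
\]
for Dirac-type operators $L=Q+\Phi$ in odd dimensions $n\geq3$, where the self-adjoint matrix potential $\Phi$ is only measurable and locally bounded. We prove that the formula holds on every large sphere as soon as $L$ is Fredholm in every smooth magnetic field. No condition on the growth or the derivatives of $\Phi$ is imposed; a rough $\Phi$ is mollified in the integral. We also prove that $L$ is Fredholm in every non-abelian gauge field if and only if, for some $m>0$, the Riccati inequality
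\[
V\Phi+\Phi V-V^2-(QV)\geq m^2
\]
has a self-adjoint solution $V$ near infinity.

For potentials that are unitary near infinity, this improves the classical condition $\limsup_{|x|\to\infty}\|(Q\Phi)(x)\|<1$ to $\limsup_{|x|\to\infty}\|(Q\Phi)(x)\|<2$. The constant $2$ is optimal. At $2$ the Fredholm property can fail, and for every larger value there are smooth potentials for which $L$ is Fredholm while the two sides of the formula are arbitrarily prescribed integers.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

Briefly put, this paper shows that the index formula of Callias \cite{Ca78} does not rest on smoothness of the potential or on decay of its derivatives. It holds whenever the operator is Fredholm and no magnetic field can destroy this property, and it may fail if the operator is merely Fredholm. We also find the exact size of the derivative of the potential at which failure sets in.

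We first describe the operators involved. Let $n=2\hn+1\geq3$ and $\cS=\bbC^{2^{\hn}}$, and let $\gamma_1,\dots,\gamma_n$ be the Euclidean Dirac matrices on $\cS$, normalized as in \cite{GW16}:
\begin{equation}\label{1.1}
\gamma_j^*=\gamma_j,\quad \gamma_j\gamma_l+\gamma_l\gamma_j=2\delta_{jl}I,\quad \gamma_1\cdots\gamma_n=i^{\hn}I .
\end{equation}
Our standing assumption on the potential is
\begin{equation}\label{1.2}
\Phi\in L^\infty_{\loc}\big(\bbR^n;\bbC^{d\times d}\big),\quad \Phi(x)=\Phi(x)^*\ \text{ for a.e.\ } x\in\bbR^n .
\end{equation}
We put $Q=\sum_{j=1}^n\gamma_j\partial_j$ and consider $L=Q+\Phi$ in $L^2(\bbR^n;\cS\otimes\bbC^d)$. A \emph{gauge potential of rank $N$} is an $n$-tuple $A=(A_1,\dots,A_n)$ with $A_j=-A_j^*\in C^\infty(\bbR^n;\bbC^{N\times N})$; no bound at infinity is required. For $N=1$ we call $A$ a \emph{magnetic potential}. We set
\begin{equation}\label{1.3}
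Q_A=\sum_{j=1}^n\gamma_j(\partial_j+A_j),\quad L_A=Q_A+\Phi\ \text{ in }\ L^2\big(\bbR^n;\cS\otimes\bbC^d\otimes\bbC^N\big).
\end{equation}
All operators carry their maximal domains. For bounded coefficients this is the Sobolev space $H^1$.

If $\Psi$ is a self-adjoint matrix function that is Lipschitz and invertible on the sphere $\Lambda S^{n-1}$, its \emph{Callias integral} is
\begin{equation}\label{1.4}
\cC_\Lambda(\Psi)=\frac{1}{2\,\hn!}\Big(\frac{i}{8\pi}\Big)^{\hn}\int_{\Lambda S^{n-1}}\tr\big(U(dU)^{n-1}\big),\quad U=\sgn(\Psi)=|\Psi|^{-1}\Psi ,
\end{equation}
where the sphere has its boundary orientation. Gesztesy and Waurick \cite[Theorem~1.1]{GW16} proved that $L$ is Fredholm with $\ind(L)=\lim_{\Lambda\to\infty}\cC_\Lambda(\Phi)$ if $\Phi\in C^2_b$, $|\Phi|\geq c>0$ outside a ball, and, for some $\eps>1/2$,
\begin{equation}\label{1.5}
\|(\partial_j\Phi)(x)\|=O\big(|x|^{-1}\big),\quad \|(\partial_j\partial_l\Phi)(x)\|=O\big(|x|^{-1-\eps}\big),\quad |x|\to\infty .
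\end{equation}

Let $\Omega_R=\{x\in\bbR^n\,|\,|x|>R\}$, and let $\Phi_\eps$ be the convolution of $\Phi$ with a standard nonnegative mollifier supported in $B(0,\eps)$. Our principal result is the following.

\begin{theorem}\label{t1.1}
Assume \eqref{1.2}, and suppose that $L_A$ is Fredholm for every magnetic potential $A$. Then there are $R,m>0$ such that $|\Phi|\geq m$ a.e.\ on $\Omega_R$ and the following holds for every $\Lambda>R$. For all sufficiently small $\eps>0$, $\Phi_\eps$ is invertible on $\Lambda S^{n-1}$ and
\begin{equation}\label{1.6}
\ind(L)=\cC_\Lambda(\Phi_\eps).
\end{equation}
If $\Phi$ is Lipschitz in a neighborhood of $\Lambda S^{n-1}$, then $\ind(L)=\cC_\Lambda(\Phi)$.
\end{theorem}

The hypothesis of Theorem \ref{t1.1} can be verified by a pointwise matrix inequality, which becomes necessary once non-abelian fields are admitted. For a locally Lipschitz, self-adjoint $d\times d$ matrix function $V$ we write
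\begin{equation}\label{1.7}
(QV)=\sum_{j=1}^n\gamma_j\otimes\partial_jV,\qquad \cR_\Phi(V)=V\Phi+\Phi V-V^2-(QV).
\end{equation}

\begin{theorem}\label{t1.2}
Assume \eqref{1.2}. Then the following items $(i)$--$(iii)$ are equivalent: \\[1mm]
$(i)$ $L_A$ is Fredholm for every gauge potential $A$ of every rank. \\[1mm]
$(ii)$ $L_A$ is Fredholm for every gauge potential $A$ of rank $2^{\hn}d$. \\[1mm]
$(iii)$ There are $R,m>0$ and a locally Lipschitz $V=V^*\colon\Omega_R\to\bbC^{d\times d}$ with
\begin{equation}\label{1.8}
\cR_\Phi(V)\geq m^2\ \text{ a.e.\ on }\ \Omega_R .
\end{equation}
In this case $V$ is invertible, and $\ind(L_A)=N\,\cC_\Lambda(V)$ for all $\Lambda>R$ and all $A$ of rank $N$.
\end{theorem}

The choice $V=\Phi$ gives $\Phi^2-(Q\Phi)\geq m^2$, which already covers the hypotheses of \cite{GW16}. It is not the best choice. A small multiple of $U=\sgn(\Phi)$ shows that
\begin{equation}\label{1.9}
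2|\Phi|-(QU)\geq c>0\ \text{ near infinity}
\end{equation}
suffices, with no regularity of $|\Phi|$ (Corollary \ref{c5.3}). The factor $2$ in \eqref{1.9} is optimal, both for the Fredholm property and for the formula. To state this, suppose that $\Phi$ is unitary and locally Lipschitz outside a ball, and put
\[
\kappa(\Phi)=\lim_{R\to\infty}\|(Q\Phi)\|_{L^\infty(\Omega_R)},\qquad \cC(\Phi)=\cC_\Lambda(\Phi)\ \text{ for large }\Lambda .
\]

\begin{theorem}\label{t1.3}
For potentials that satisfy \eqref{1.2} and are unitary and locally Lipschitz outside a ball, the following items $(i)$--$(iii)$ hold in every odd dimension $n\geq3$: \\[1mm]
$(i)$ If $\kappa(\Phi)<2$, then $L$ is Fredholm and $\ind(L)=\cC(\Phi)$. \\[1mm]
$(ii)$ If $\kappa(\Phi)=2$, then $L$ need not be Fredholm. If it is, then $\ind(L)=\cC(\Phi)$. \\[1mm]
$(iii)$ For every $\kappa>2$ and all $p,q\in\bbZ$ there are $d\in\bbN$ and such a potential $\Phi\in C_b^\infty(\bbR^n;\bbC^{d\times d})$ for which $L$ is Fredholm and
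\[
\kappa(\Phi)=\kappa,\quad \ind(L)=p,\quad \cC(\Phi)=q .
\]
\end{theorem}

In particular, the hypothesis of Theorem \ref{t1.1} cannot be reduced to the Fredholm property of $L$ alone.

The proofs are organized in three steps. \\[1mm]
{\bf Step $\boldsymbol{(1)}$: Duality.} Completing a square shows that \eqref{1.8} bounds $L_A$ from below near infinity, uniformly in $A$. For the converse we minimize $|(L_Au)(x)|$ over $A$ at each point. The square of the minimum is a supremum over $V$ of expressions that are linear in the density matrix $uu^*$ and concave in $V$. A minimax argument then produces one $V$ that serves all $u$, with the same constant $m$. \\[1mm]
{\bf Step $\boldsymbol{(2)}$: Deformation.} For fixed $V$, inequality \eqref{1.8} is convex in $\Phi$. We use this to deform $\Phi$ into a large multiple of $V$, and we compare the resulting operator with one whose potential is homogeneous of degree zero. The classical formula for such potentials is the only index theorem we use. \\[1mm]
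{\bf Step $\boldsymbol{(3)}$: From magnetic to non-abelian fields.} Rapidly oscillating magnetic potentials can imitate an increase of the coupling constant. They can also imitate any non-abelian gauge field, at the price of replacing $\Phi$ by $n\Phi$. This reduces Theorem \ref{t1.1} to Theorem \ref{t1.2}. \\[1mm]
\indent We turn to earlier work. The topological meaning of Callias' formula was explained by Bott and Seeley \cite{BS78}. Extensions to complete manifolds are due to Br\"uning and Moscovici \cite{BM92}, Anghel \cite{An93}, R{\aa}de \cite{Ra94}, and Bunke \cite{Bu95}. In this line of work the derivative of $\Phi$ need not decay. Instead, one expands $L^*L$ and $LL^*$ and arranges, by hypothesis or through a large coupling constant, that
\begin{equation}\label{1.10}
\Phi^2\pm(Q\Phi)\geq c>0\ \text{ outside a compact set;}
\end{equation}
see also \cite[Definition~4.1]{Sh17}. For unitary potentials \eqref{1.10} means $\kappa(\Phi)<1$. Rabier \cite{Ra08} established the Fedosov--H\"ormander formula for $C^1$ coefficients whose derivatives vanish at infinity. Van den Dungen treated operator-valued potentials that are either continuous and close to a constant on each end \cite{vD19}, or differentiable and strongly coupled \cite{vD23}. Schulz-Baldes and Stoiber \cite{SS23} proved a version for spectral triples under an explicit lower bound on the coupling. They point out that some such bound is needed, referring to an example of Abbondandolo and Majer \cite{AM03} on the real line with infinite-dimensional fibers. The trace formula of \cite{GW16} has been extended to operator potentials by F\"urst \cite{Fu23} and to hyperbolic space by Kevo \cite{Ke26}. Many of these results allow more general spaces or fibers than we do. For matrix potentials on $\bbR^n$, however, we know of no earlier result that reaches the range $1\leq\kappa(\Phi)\leq2$, of no earlier converse as in Theorem \ref{t1.2}, and of no earlier counterexample as in Theorem \ref{t1.3}\,$(iii)$.

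Several of our tools have well-known ancestors. For ordinary differential equations, the Fredholm property is equivalent to exponential dichotomies \cite{Pa88}, and these are detected by indefinite quadratic Lyapunov functions \cite{Co78}. Our $V$ is such a function for a partial differential operator. That robustness under a large class of perturbations forces the existence of a Lyapunov multiplier is a familiar principle in control theory \cite{MT93}, and our minimax argument is that of Ky Fan \cite{Fa53}. In Step $(3)$ we use the Aharonov--Casher substitution \cite{AC79}, the slowing down of Dirac particles by periodic magnetic fields known from graphene (see, e.g., \cite{DD11}), and the generation of commutators by fast oscillations \cite{KJ87}.

The paper is arranged as follows. Section \ref{s2} fixes notation, and Section \ref{s3} relates the Fredholm index to lower bounds near infinity. Step $(1)$ is carried out in Section \ref{s4}. Section \ref{s5} contains Step $(2)$ and the proof of Theorem \ref{t1.2}. Step $(3)$ occupies Section \ref{s6}, and Theorem \ref{t1.1} is proved in Section \ref{s7}. The counterexamples and the proof of Theorem \ref{t1.3} are in Appendix \ref{sA}.

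\section{Notational Conventions}\label{s2}

Scalar products are linear in the second argument. For vector-valued functions, $(\,\cdot\,,\cdot\,)$ and $\|\cdot\|$ refer to $L^2$, and so do error terms such as $O(k^{-1})$. For matrices, $\|\cdot\|$ is the operator norm, and inequalities are meant in the sense of quadratic forms. The matrices $\gamma_j$ act on $\cS$, the matrices $\Phi$ and $V$ on $\bbC^d$, and the $A_j$ on $\bbC^N$. Identity factors are suppressed. As in \cite{GW16}, $(QV)$ is a multiplication operator; thus $Q_AV-VQ_A=(QV)$ for every $A$. We write $\gamma\cdot\xi=\sum_j\xi_j\gamma_j$.

We need two algebraic facts. First, $\tr(\gamma_j)=0$ and $\tr(\gamma_j\gamma_l)=2^{\hn}\delta_{jl}$. Hence the partial trace $\tr_\cS$ over $\cS$, which preserves inequalities, satisfies
\begin{equation}\label{2.1}
\tr_\cS\big((QV)\big)=0,\qquad \tr_\cS\big(\gamma_j(QV)\big)=2^{\hn}\partial_jV .
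\end{equation}
Second, the \emph{odd monomials}
\begin{equation}\label{2.2}
i^{p+1}\gamma_{j_1}\cdots\gamma_{j_{2p+1}},\quad j_1<\dots<j_{2p+1},\quad 0\leq p\leq\hn,
\end{equation}
are skew-adjoint and mutually orthogonal in the Hilbert--Schmidt sense. There are $2^{n-1}=(\dim\cS)^2$ of them, so they form a real basis of the skew-adjoint matrices on $\cS$. In particular, the $\gamma_j$ generate $\End(\cS)$.

\section{Functional Analytic Preliminaries}\label{s3}

In this section $T=Q+B$, where $B\in L^\infty_{\loc}(\bbR^n;\End(\cS\otimes\bbC^r))$ for some $r\in\bbN$, and $\dom(T)=\{u\in L^2\,|\,Qu+Bu\in L^2\}$.

\begin{definition}\label{d3.1}
Let $\Omega\subseteq\bbR^n$ be open and $m>0$. A differential operator $M$ is \emph{$m$-coercive on $\Omega$} if $\|Mu\|\geq m\|u\|$ for all $u\in C_0^\infty(\Omega)$.
\end{definition}

The next lemma is standard (cf.\ \cite{An93a}). We include the proof because $B$ is not smooth.

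\begin{lemma}\label{l3.2}
$(i)$ $T$ is closed, $C_0^\infty(\bbR^n)$ is a core for $T$, and $T^*=-Q+B^*$ on its maximal domain. Bounded, compactly supported multiplication operators are $T$-compact. \\[1mm]
$(ii)$ $T$ is Fredholm if and only if $T$ and $T^*$ are $m$-coercive on $\Omega_R$ for some $R,m>0$.
\end{lemma}
\begin{proof}
$(i)$ Let $u\in\dom(T)$ and $\chi\in C_0^\infty(\bbR^n)$. Then $Q(\chi u)\in L^2$. Since $Q^2=\Delta$, the Fourier transform gives $\|\chi u\|_{H^1}\leq C_\chi(\|Tu\|+\|u\|)$, and Rellich's theorem yields the compactness assertion. If $\chi=1$ near $0$, then $\chi(\cdot/k)u\to u$ in the graph norm, and $\chi(\cdot/k)u$ can be mollified. So $C_0^\infty(\bbR^n)$ is a core, and likewise for $-Q+B^*$. As $T$ is by definition the adjoint of $(-Q+B^*)|_{C_0^\infty}$, item $(i)$ follows.

The same approximation shows that $m$-coercivity on $\Omega_R$ extends to all $u\in\dom(T)$ that vanish on a neighborhood of $\overline{B(0,R)}$.

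$(ii)$ If $T$ is $m$-coercive on $\Omega_R$, a cutoff gives $\|u\|\leq C(\|Tu\|+\|u\|_{L^2(B(0,R+2))})$ on $\dom(T)$. The last term is compact in the graph norm, so $T$ has finite-dimensional kernel and closed range. If $T$ is coercive on no $\Omega_R$, there are normalized $u_k$ with disjoint supports and $Tu_k\to0$, and $T$ is not Fredholm. The same applies to $T^*$.
\end{proof}

\begin{lemma}\label{l3.3}
Let $N\in\bbN$, and suppose that $L_A$ is Fredholm for every $A$ of rank $N$. Then there are $R,m>0$ such that $L_A$ and $L_A^*=-Q_A+\Phi$ are $m$-coercive on $\Omega_R$ for all $A$ of rank $N$.
\end{lemma}
\begin{proof}
Otherwise, for one of the two signs, we can choose inductively radii $R_k\uparrow\infty$, gauge potentials $A^{(k)}$, and normalized $u_k\in C_0^\infty(\{R_k<|x|<R_{k+1}\})$ with $\|(\pm Q_{A^{(k)}}+\Phi)u_k\|\leq1/k$. The annuli are disjoint and locally finite, so there is a single smooth $A$ that equals $A^{(k)}$ on the support of $u_k$ for every $k$. By Lemma \ref{l3.2}\,$(ii)$, $L_A$ is not Fredholm.
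\end{proof}

Our deformations are not continuous in operator norm, and they change the domain. We therefore use the following quantitative statement, in the spirit of the relative index theorem of Gromov and Lawson \cite{GL83}.

\begin{lemma}\label{l3.4}
Let $T_j=Q+B_j$, $j=0,1$, and suppose that $T_0,T_1,T_0^*,T_1^*$ are $m$-coercive on $\Omega_R$. If $\|B_0(x)-B_1(x)\|\leq m/10$ for a.e.\ $x\in B(0,R+30/m)$, then $\ind(T_0)=\ind(T_1)$.
\end{lemma}
\begin{proof}
Let $\eta$ and $\chi$ be the radial, piecewise linear cutoffs for which $\eta$ increases from $0$ to $1$ on $R+10/m\leq|x|\leq R+20/m$, and $\chi$ decreases from $1$ to $0$ on $R+20/m\leq|x|\leq R+30/m$. If $T$ is any of the four operators and $u\in\dom(T)$, then
\[
m\|u\|\leq m\|\eta u\|+m\|\chi u\|\leq\|T(\eta u)\|+m\|\chi u\|\leq\|Tu\|+\tfrac{11}{10}m\|\chi u\| .
\]
Hence $\|Tu\|^2+m^2\|\chi u\|^2\geq m^2\|u\|^2/3$. Consider
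\[
M=\begin{pmatrix}T_0&-m\chi\\ m\chi&T_1^*\end{pmatrix}.
\]
The mixed terms in $\|M(u,v)\|^2$ add up to
\[
2m\Re\big[(\chi u,T_1^*v)-(T_0u,\chi v)\big]=2m\Re\big((Q\chi)u+\chi(B_1-B_0)u,v\big),
\]
which is at most $m^2(\|u\|^2+\|v\|^2)/5$ in absolute value. Since $1/5<1/3$, $M$ is injective. The same computation shows that $M^*$ is injective. By Lemma \ref{l3.2}, $M$ is a relatively compact perturbation of the Fredholm operator $T_0\oplus T_1^*$. Thus $0=\ind(M)=\ind(T_0)-\ind(T_1)$.
\end{proof}

Subdividing $[0,1]$ into small intervals gives the following consequence.

\begin{corollary}\label{c3.5}
If the operators $Q+(1-s)B_0+sB_1$, $s\in[0,1]$, and their adjoints are all $m$-coercive on $\Omega_R$, then they have the same index.
\end{corollary}

\section{A Matrix Riccati Inequality}\label{s4}

The aim of this section is the following duality, in which the constant $m$ is preserved exactly.

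\begin{theorem}\label{t4.1}
Assume \eqref{1.2}, let $\Omega\subseteq\bbR^n$ be open, and let $m>0$. Then the following items $(i)$--$(iii)$ are equivalent: \\[1mm]
$(i)$ $L_A$ and $L_A^*$ are $m$-coercive on $\Omega$ for every gauge potential $A$. \\[1mm]
$(ii)$ $L_A$ is $m$-coercive on $\Omega$ for every gauge potential $A$ of rank $2^{\hn}d$. \\[1mm]
$(iii)$ There is a locally Lipschitz $V=V^*\colon\Omega\to\bbC^{d\times d}$ with $\cR_\Phi(V)\geq m^2$ a.e.\ on $\Omega$.
\end{theorem}

We prepare the proof with two lemmas. The first one shows, in particular, that a single inequality controls both $L_A$ and its adjoint.

\begin{lemma}\label{l4.2}
Let $V$ be as in Theorem \ref{t4.1}\,$(iii)$. Then $V$ is invertible everywhere on $\Omega$, item $(i)$ of that theorem holds, and a.e.\ on $\Omega$,
\begin{gather}
V\Phi+\Phi V\geq V^2+m^2,\qquad |\Phi|\geq m,\label{4.1}\\
\cR_{t\Phi}(tV)\geq t^2m^2,\quad t\geq1.\label{4.2}
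\end{gather}
\end{lemma}
\begin{proof}
Applying $\tr_\cS$ and \eqref{2.1} gives the first inequality in \eqref{4.1}. It can be written as $\Phi^2\geq m^2+(\Phi-V)^2$, which gives the second. Inequality \eqref{4.2} follows from
\[
\cR_{t\Phi}(tV)-t^2m^2=t\big(\cR_\Phi(V)-m^2\big)+(t^2-t)\big(V\Phi+\Phi V-V^2-m^2\big).
\]
By \eqref{4.1}, $2\|\Phi(x)\|\,|V(x)\xi|\geq m^2$ for a.e.\ $x$ and all unit vectors $\xi$. Since $\Phi$ is locally bounded and $V$ is continuous, $V$ is invertible everywhere, and $V^{-1}$ is locally Lipschitz.

Let $u\in C_0^\infty(\Omega)$. As $Q_A$ is skew-symmetric, $2\Re(Vu,Q_Au)=-(u,(QV)u)$. Therefore
\begin{equation}\label{4.3}
\|L_Au\|^2=\|(L_A-V)u\|^2+(u,\cR_\Phi(V)u)\geq m^2\|u\|^2 .
\end{equation}
Now put $W=m^2V^{-1}$, so that $(QW)=-m^2V^{-1}(QV)V^{-1}$. Multiplying $\cR_\Phi(V)\geq m^2$ by $mV^{-1}$ from both sides yields
\[
W\Phi+\Phi W-W^2+(QW)\geq m^2 .
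\]
The identity in \eqref{4.3}, with $-Q_A$ and $W$ in place of $Q_A$ and $V$, now gives $\|L_A^*u\|\geq m\|u\|$.
\end{proof}

For $N=2^{\hn}d$ we identify $\cS\otimes\bbC^d\otimes\bbC^N$ with the matrix space $\cM=\End(\cS\otimes\bbC^d)$, normed by $|u|^2=\tr(u^*u)$. Then $\gamma_j$, $\Phi$, and $V$ act by multiplication from the left, and $A_j$ acts by multiplication from the right with the skew-adjoint matrix $A_j^\top$.

\begin{lemma}\label{l4.3}
Let $u\in\cM$ be invertible. With respect to $\Re\tr(f^*g)$, the real subspaces
\[
\Big\{\sum_{j=1}^n\gamma_juB_j\,\Big|\,B_j=-B_j^*\in\cM\Big\}\quad\text{and}\quad\big\{Vu\,\big|\,V=V^*\in\bbC^{d\times d}\big\}
\]
are orthogonal complements of each other in $\cM$.
\end{lemma}
\begin{proof}
An element $Xu$, $X\in\cM$, is orthogonal to the first subspace if and only if every $u^*X^*\gamma_ju$ is self-adjoint, that is, if and only if $X^*=\gamma_jX\gamma_j$ for all $j$. This holds for $X=V$. Conversely, it implies that $X$ commutes with all products $\gamma_j\gamma_l$. Since $n$ is odd, \eqref{1.1} shows that each $\gamma_j$ is a scalar multiple of a product of an even number of Dirac matrices. So $X$ commutes with all $\gamma_j$. Hence $X^*=X$, and $X$ acts on the factor $\bbC^d$ only.
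\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
In view of Lemma \ref{l4.2}, it remains to show that $(ii)$ implies $(iii)$.

Let $\zeta_l\geq0$, $l\in\bbN$, be a locally finite partition of unity in $C_0^\infty(\Omega)$. Choose $c_l>0$ with $\sum_lc_l(\|\zeta_l\|_{H^1}+\|\zeta_l\Phi\|_{L^2})<\infty$, and put $\zeta=\sum_lc_l\zeta_l$. This function is smooth and positive on $\Omega$. Let $\cV$ be the real Hilbert space of measurable $V=V^*\colon\Omega\to\bbC^{d\times d}$ with $\zeta V\in L^2(\Omega)$. Let $\cP$ be the convex cone of all $\rho=\zeta^2P$, where $P\colon\Omega\to\cM$ is smooth, positive definite, and equal to a constant multiple of $I$ outside a compact subset of $\Omega$. For $\rho\in\cP$ and $V\in\cV$ define
\[
F(\rho,V)=\int_\Omega\tr\Big(\rho\big(V\Phi+\Phi V-V^2-m^2\big)+\sum_{j=1}^n(\partial_j\rho)\gamma_jV\Big)\,d^nx .
\]
Since $|\rho|\leq C\zeta^2$ and $|\partial_j\rho|\leq C\zeta(\zeta+|\nabla\zeta|)$, the function $F(\rho,\cdot)$ is finite and continuous on $\cV$. It is concave because $\rho\geq0$, and $F$ is linear in $\rho$.

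\emph{$(a)$ For every $\rho\in\cP$ there is $V\in\cV$ with $F(\rho,V)\geq0$.} Put $u=\zeta P^{1/2}$, so that $\rho=uu^*$ and $u,Qu,\Phi u\in L^2(\Omega)$. The product rule gives
\begin{equation}\label{4.4}
F(\rho,V)=2\Re\big(Vu,(Q+\Phi)u\big)-\|Vu\|^2-m^2\|u\|^2,\quad V\in\cV .
\end{equation}
By Lemma \ref{l4.3} we can write
\[
Qu=V_0u-z,\quad z=\sum_{j=1}^n\gamma_juB_j,\quad V_0=V_0^*,\quad B_j=-B_j^* .
\]
Here $V_0$ and the $B_j$ can be taken smooth on $\Omega$, because a smooth family of surjective linear maps has a smooth right inverse. By orthogonality, $|V_0u|^2+|z|^2=|Qu|^2$ pointwise. Thus $z\in L^2(\Omega)$ and $V\coloneqq V_0+\Phi\in\cV$. Since $Vu$ is pointwise orthogonal to $z$, \eqref{4.4} becomes $F(\rho,V)=\|Vu\|^2-m^2\|u\|^2$.

Choose $\theta_k\in C_0^\infty(\Omega)$ with $0\leq\theta_k\leq1$ and $\theta_k\to1$ pointwise, and put $A_j^{(k)}=\theta_kB_j^\top$. The functions $\sum_{l\leq l_0}c_l\zeta_lP^{1/2}\in C_0^\infty(\Omega)$ converge to $u$ in the graph norm of $L_{A^{(k)}}$ as $l_0\to\infty$. Hence $(ii)$ gives
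\[
m\|u\|\leq\|L_{A^{(k)}}u\|=\|Vu-(1-\theta_k)z\|\underset{k\to\infty}{\longrightarrow}\|Vu\|,
\]
which proves $(a)$.

\emph{$(b)$ There is one $V\in\cV$ with $F(\rho,V)\geq0$ for all $\rho\in\cP$.} The sets
\[
K(\rho,\eps)=\{V\in\cV\,|\,F(\rho,V)\geq-\eps\},\quad\rho\in\cP,\ \eps>0,
\]
are closed and convex, hence weakly closed. Because $\tr(\gamma_j)=0$,
\[
F(\zeta^2I,V)=2^{\hn}\int_\Omega\zeta^2\tr_{\bbC^d}\big(\Phi^2-m^2-(V-\Phi)^2\big)\,d^nx .
\]
So $K(\zeta^2I,1)$ is bounded, hence weakly compact. It therefore suffices to show that $K(\rho_1,\eps)\cap\dots\cap K(\rho_r,\eps)$ is never empty. If it were, the convex set
\[
\{y\in\bbR^r\,|\,\text{there is }V\in\cV\text{ with }y_l\leq F(\rho_l,V)\text{ for all }l\}
\]
would be disjoint from $[-\eps,\infty)^r$. A separating hyperplane would give $p_l\geq0$ with $\sum_lp_l=1$ and $F(\sum_lp_l\rho_l,V)\leq-\eps$ for all $V\in\cV$. This contradicts $(a)$.

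\emph{$(c)$ The function $V$ from $(b)$ is locally Lipschitz and satisfies $(iii)$.} For $0\leq\phi\in C_0^\infty(\Omega)$ and $\xi\in\cS\otimes\bbC^d$, insert $\rho=\eps\zeta^2I+\phi\,\xi\xi^*\in\cP$ and let $\eps\downarrow0$. This shows that $\cR_\Phi(V)\geq m^2$ in the sense of distributions. Consequently,
\[
M\coloneqq\Phi^2-(QV)=\cR_\Phi(V)+(V-\Phi)^2
\]
is a nonnegative matrix-valued distribution. For every unit vector $\xi$,
\[
0\leq\xi^*M\xi\leq\tr(M)=2^{\hn}\tr_{\bbC^d}(\Phi^2)\in L^\infty_{\loc}(\Omega).
\]
By polarization $M\in L^\infty_{\loc}(\Omega)$. Hence $(QV)\in L^\infty_{\loc}(\Omega)$, and \eqref{2.1} gives $\partial_jV\in L^\infty_{\loc}(\Omega)$ for all $j$. So $V$ has a locally Lipschitz representative, and the inequality holds a.e.
\end{proof}

\section{The Index Formula and First Consequences}\label{s5}

With $P=(I+\sgn(\Psi))/2$, the integral \eqref{1.4} equals
\[
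\frac{1}{\hn!}\Big(\frac{i}{2\pi}\Big)^{\hn}\int_{\Lambda S^{n-1}}\tr\big(P(dP)^{2\hn}\big),
\]
the integral of the Chern character of the bundle $\ran(P)$. Hence $\cC_\Lambda(\Psi)$ depends only on the homotopy class of $\omega\mapsto\Psi(\Lambda\omega)$ among continuous maps from $S^{n-1}$ to the invertible self-adjoint matrices. For smooth $\Psi$ this is Chern--Weil theory. For Lipschitz $\Psi$ it follows by smoothing on the sphere and dominated convergence.

We quote the classical formula in the following special case.

\begin{theorem}[{\cite{Ca78}, \cite{BS78}; see \cite[Theorem~1.1]{GW16}}]\label{t5.1}
Let $\Psi\in C^\infty(\bbR^n;\bbC^{d\times d})$ be self-adjoint, and suppose that outside a ball $\Psi$ is invertible and homogeneous of degree zero. Then $Q+\Psi$ is Fredholm, and $\ind(Q+\Psi)=\cC_\Lambda(\Psi)$ for all large $\Lambda$.
\end{theorem}

\begin{theorem}\label{t5.2}
Assume \eqref{1.2}, let $V$, $R$, $m$ be as in Theorem \ref{t1.2}\,$(iii)$, and let $\Lambda>R$. Then the following items hold: \\[1mm]
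$(i)$ For every $A$ of rank $N$, $L_A$ is Fredholm and $\ind(L_A)=N\,\cC_\Lambda(V)$. \\[1mm]
$(ii)$ For all small $\eps>0$, $\Phi_\eps$ is invertible on $\Lambda S^{n-1}$ and $\cC_\Lambda(\Phi_\eps)=\cC_\Lambda(V)$. If $\Phi$ is Lipschitz near $\Lambda S^{n-1}$, the same holds for $\Phi$ itself.
\end{theorem}
\begin{proof}
$(i)$ By Lemmas \ref{l4.2} and \ref{l3.2}, $L_A$ is Fredholm. Corollary \ref{c3.5}, applied to $L_{sA}$, $s\in[0,1]$, gives $\ind(L_A)=N\ind(L)$.

Since $V^{-1}$ and $(QV)$ are locally bounded on $\Omega_R$, there is a continuous $f\geq1$ with
\[
\cR_{fV}(V)=(2f-1)V^2-(QV)\geq m^2\ \text{ a.e.\ on }\Omega_R .
\]
Put $\Theta=fV$ on $\Omega_{R+1}$ and $\Theta=0$ elsewhere. As $\cR_\Phi(V)$ is affine in $\Phi$, we have $\cR_{(1-s)\Phi+s\Theta}(V)\geq m^2$ on $\Omega_{R+1}$ for $s\in[0,1]$. By Lemma \ref{l4.2} and \eqref{4.2}, $|\Theta|\geq m$ on $\Omega_{R+1}$, and the operators $\pm Q+t\Theta$ are $tm$-coercive there for $t\geq1$. Two applications of Corollary \ref{c3.5} yield
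\begin{equation}\label{5.1}
\ind(L)=\ind(Q+\Theta)=\ind(Q+t\Theta),\quad t\geq1 .
\end{equation}

Let $R_1=R+2$. Choose a smooth self-adjoint $\Psi_0$ on $\bbR^n$ with $\|\Psi_0-\Theta\|\leq m/20$ for $R_1\leq|x|\leq R_1+2$. Choose a smooth nondecreasing $\tau$ with $\tau(r)=r$ for $r\leq R_1+1$ and $\tau(r)=R_1+2$ for large $r$, and put $\Psi(x)=\Psi_0(\tau(|x|)x/|x|)$. Then $\Psi$ satisfies the hypotheses of Theorem \ref{t5.1}, $(Q\Psi)$ is bounded, and $|\Psi|\geq3m/4$ for $|x|\geq R_1$. From
\[
\|(\pm Q+t\Psi)u\|^2=\|Qu\|^2+t^2\|\Psi u\|^2\mp t\,(u,(Q\Psi)u)
\]
we see that $\pm Q+t\Psi$ are $(tm/2)$-coercive on $\Omega_{R_1}$ for large $t$.

Let $\widetilde\Theta$ equal $\Psi$ on $B(0,R_1)$ and $\Theta$ elsewhere. By Lemma \ref{l3.2}\,$(i)$, replacing $\Theta$ by $\widetilde\Theta$ does not change the index in \eqref{5.1}. Moreover, $\|t\widetilde\Theta-t\Psi\|\leq tm/20$ on $B(0,R_1+1)$. For large $t\geq60/m$, Lemma \ref{l3.4} applies with $tm/2$ and $R_1$ in place of $m$ and $R$. Together with Theorem \ref{t5.1} and homotopy invariance, it gives
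\[
\ind(L)=\ind(Q+t\Psi)=\cC_{R_1}(\Psi).
\]
On $R_1S^{n-1}$, the segments from $\Psi$ to $\Theta=fV$ and from $fV$ to $V$ consist of invertible matrices. Hence $\cC_{R_1}(\Psi)=\cC_{R_1}(V)=\cC_\Lambda(V)$.

$(ii)$ For $|x|=\Lambda$, consider the set of self-adjoint $X$ with $V(x)X+XV(x)>0$. It is convex, contains $V(x)$, and consists of invertible matrices. By \eqref{4.1} and the Lipschitz continuity of $V$,
\[
V(x)\Phi_\eps(x)+\Phi_\eps(x)V(x)\geq m^2-C\eps,\quad|x|=\Lambda .
\]
So for small $\eps$ the segment from $V$ to $\Phi_\eps$ is a homotopy through invertible matrices. If $\Phi$ is Lipschitz near the sphere, then \eqref{4.1} holds everywhere on it, and the argument applies to $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
Clearly $(i)$ implies $(ii)$. Lemma \ref{l3.3} and Theorem \ref{t4.1} show that $(ii)$ implies $(iii)$. The remaining assertions are contained in Lemma \ref{l4.2} and Theorem \ref{t5.2}.
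\end{proof}

Simple choices of $V$ give explicit criteria.

\begin{corollary}\label{c5.3}
Assume \eqref{1.2} and, for some $c,R>0$, one of the following conditions on $\Omega_R$: \\[1mm]
$(i)$ $\Phi$ is invertible a.e., $U=\sgn(\Phi)$ is locally Lipschitz, and $2|\Phi|-(QU)\geq c$ a.e. \\[1mm]
$(ii)$ $\Phi$ is locally Lipschitz, and $\theta\Phi^2-(Q\Phi)\geq c$ a.e.\ for some constant $\theta<2$. \\[1mm]
Then $L$ is Fredholm and $\ind(L)=\cC_\Lambda(\sgn(\Phi))$ for every $\Lambda>R$.
\end{corollary}
\begin{proof}
In case $(i)$ take $V=(c/2)U$. Then
\[
\cR_\Phi(V)=(c/2)\big(2|\Phi|-(QU)\big)-c^2/4\geq c^2/4 .
\]
In case $(ii)$ take $V=(2-\theta)\Phi$. Then $\cR_\Phi(V)=(2-\theta)(\theta\Phi^2-(Q\Phi))\geq(2-\theta)c$. In both cases $\sgn(V)=\sgn(\Phi)$, and Theorem \ref{t5.2} applies.
\end{proof}

\begin{remark}\label{r5.4}
Condition \eqref{1.10}, and with it the hypotheses of \cite{GW16}, falls under Corollary \ref{c5.3}\,$(ii)$ with $\theta=1$. In our setting, the hypothesis of \cite{vD19} reads $\|(\Phi-\Phi_0)\Phi_0^{-1}\|\leq a<1$ near infinity, with a constant invertible $\Phi_0=\Phi_0^*$. It is covered by $V=(1-a)\Phi_0$, for which $\cR_\Phi(V)\geq V^2$. \hfill$\diamond$
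\end{remark}

\section{Rapidly Oscillating Magnetic Potentials}\label{s6}

We now show that a lower bound that is uniform in the magnetic potential passes to a much larger family of operators.

\begin{theorem}\label{t6.1}
Assume \eqref{1.2}, and suppose that $L_A$ is $m$-coercive on the open set $\Omega$ for every magnetic potential $A$. Then the following operators are $m$-coercive on $\Omega$: \\[1mm]
$(i)$ $t^{-1}Q_A+\Phi$, for every $t\geq1$ and every magnetic potential $A$. \\[1mm]
$(ii)$ $n^{-1}Q_A+\Phi$, for every gauge potential $A$ of every rank.
\end{theorem}

The hypothesis of Theorem \ref{t6.1} is in force throughout this section. The test functions below are built without using $\Phi$. They therefore belong to $C_0^\infty(\Omega)$, and only the local boundedness of $\Phi$ enters the error terms.

\begin{proof}[Proof of Theorem \ref{t6.1}\,$(i)$]
For $h\in(0,\infty)^n$ put $D_{h,A}=\sum_jh_j\gamma_j(\partial_j+A_j)$. Let $\cG$ be the set of $h$ such that $D_{h,A}+\Phi$ is $m$-coercive on $\Omega$ for all magnetic $A$. We claim that
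\begin{equation}\label{6.1}
h\in\cG\ \text{ and }\ \lambda\geq1\quad\text{imply}\quad(h_1/\lambda,h_2/\lambda,h_3,\dots,h_n)\in\cG .
\end{equation}
The proof will apply to any pair of indices. Starting from $(1,\dots,1)\in\cG$ and using the pairs $(1,2),(2,3),\dots,(n,1)$ in turn gives $\lambda^{-2}(1,\dots,1)\in\cG$, which is the assertion.

The matrix $\Sigma=i\gamma_1\gamma_2$ is a self-adjoint involution. It anticommutes with $\gamma_1,\gamma_2$, commutes with the other $\gamma_j$, and satisfies $\gamma_1\Sigma=i\gamma_2$. Choose $\beta\geq0$ such that $\cosh(2\beta\sin y)$ has mean value $\lambda$. Then $e^{2\beta\sin(y)\Sigma}$ has mean value $\lambda I$, so $\lambda^{-1}e^{2\beta\sin(y)\Sigma}-I$ has a periodic primitive $H(y)$. Put $g_k(x)=e^{\beta\sin(kx_1)\Sigma}$.

Given $A$, split $D_{h,A}=D'+D''$, where $D'$ consists of the terms with $j=1,2$. Let $A^{(k)}$ arise from $A$ on replacing $A_2$ by $A_2-i(h_1/h_2)\beta k\cos(kx_1)$. This new term cancels the derivative of $g_k$, so that
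\[
(D_{h,A^{(k)}}+\Phi)(g_kw)=g_k^{-1}D'w+g_k(D''+\Phi)w,\quad w\in C_0^\infty(\Omega).
\]
For $u\in C_0^\infty(\Omega)$ put $w_k=u+(kh_1)^{-1}\gamma_1H(kx_1)D'u$. Then
\[
D'w_k=\lambda^{-1}g_k^2D'u+O(k^{-1}),\quad(D''+\Phi)w_k=(D''+\Phi)u+O(k^{-1}).
\]
Since $h\in\cG$ and $g_k^{\pm1}$ are uniformly bounded,
\[
\big\|g_k\big(\lambda^{-1}D'+D''+\Phi\big)u\big\|\geq m\|g_ku\|-O(k^{-1}).
\]
By the Riemann--Lebesgue lemma, $\|g_kf\|^2=(f,g_k^2f)\to\lambda\|f\|^2$ for every $f\in L^2$. Letting $k\to\infty$ proves \eqref{6.1}.
\end{proof}

Item $(ii)$ requires two lemmas. The first one enlarges the class of admissible zero-order terms.

\begin{lemma}\label{l6.2}
$L+B$ is $m$-coercive on $\Omega$ for every $B=-B^*\in C^\infty(\bbR^n;\End(\cS))$.
\end{lemma}
\begin{proof}
Call a real subspace $\cB\subseteq\End(\cS)$ admissible if $L+B$ is $m$-coercive on $\Omega$ for all $B\in C^\infty(\bbR^n;\cB)$. The span of $i\gamma_1,\dots,i\gamma_n$ is admissible by hypothesis. We adjoin the remaining monomials \eqref{2.2} one at a time, in order of increasing degree. If $\cB$ is the admissible space obtained so far, the next monomial has the form $E=iE'\gamma_j\gamma_l$, where $j\neq l$ and $E'\in\cB$ anticommutes with $\gamma_j$ and $\gamma_l$.

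Let $B\in C^\infty(\bbR^n;\cB)$ and $b\in C^\infty(\bbR^n;\bbR)$. Put $X=bE'$ and $Y=i\gamma_l$, so that $X\gamma_jY=-Y\gamma_jX=bE$. Define
\begin{gather*}
G=X\cos y+Y\sin y,\qquad G_1=\gamma_j(Y\cos y-X\sin y),\\
G_2=\tfrac14\gamma_j(Y\gamma_jY-X\gamma_jX)\cos(2y).
\end{gather*}
Then $G+\gamma_j\partial_yG_1=0$ and $GG_1+\gamma_j\partial_yG_2=bE$. Substitute $y=kx_j$, and for $u\in C_0^\infty(\Omega)$ put $u_k=(I+k^{-1/2}G_1+k^{-1}G_2)u$. It follows that
\[
\big(L+B+k^{1/2}G\big)u_k=(L+B+bE)u+O(k^{-1/2}).
\]
Since $B+k^{1/2}G$ takes values in $\cB$ and $u_k\to u$, the operator $L+B+bE$ is $m$-coercive. Thus $\cB+\bbR E$ is admissible.
\end{proof}

The large constant $B=-ik$ creates waves that travel in all directions, and oscillating terms couple them. This leads to systems of transport operators.

\begin{lemma}\label{l6.3}
Let $\omega_1,\dots,\omega_r\in S^{n-1}$ and $Z=-Z^*\in C^\infty(\bbR^n;\bbC^{r\times r})$. Then the operator $M$ given by
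\[
(Mf)_\alpha=\omega_\alpha\cdot\nabla f_\alpha+\sum_{\beta=1}^rZ_{\alpha\beta}f_\beta+\Phi f_\alpha,\quad f_1,\dots,f_r\in C_0^\infty(\Omega;\bbC^d),
\]
is $m$-coercive on $\Omega$.
\end{lemma}
\begin{proof}
For fixed $f$, $\|Mf\|$ depends continuously on the $\omega_\alpha$. So we may assume that
\begin{equation}\label{6.2}
(\omega_\alpha-\omega_\beta)\cdot(\omega_\nu-\omega_\beta)\neq0\quad\text{whenever }\alpha\neq\beta\text{ and }\nu\neq\beta,
\end{equation}
since this holds on a dense subset of $(S^{n-1})^r$. In particular, the $\omega_\alpha$ are distinct. We may also assume that $Z_{\alpha\alpha}=0$. To achieve this, replace $f_\alpha$ by $e^{i\theta_\alpha}f_\alpha$, where the smooth real function $\theta_\alpha$ solves $\omega_\alpha\cdot\nabla\theta_\alpha=iZ_{\alpha\alpha}$.

Choose unit vectors $s_\alpha\in\cS$ with $(\gamma\cdot\omega_\alpha)s_\alpha=s_\alpha$, and put
\[
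B_k=-ik+\sum_{\alpha\neq\beta}Z_{\alpha\beta}\,e^{ik(\omega_\alpha-\omega_\beta)\cdot x}s_\alpha s_\beta^*,\qquad v_k=\sum_\alpha e^{ik\omega_\alpha\cdot x}s_\alpha\otimes f_\alpha .
\]
The matrix $B_k$ is skew-adjoint. For $\xi\in\bbR^n$ and smooth $z$ one has
\begin{equation}\label{6.3}
(Q-ik)\big(e^{ik\xi\cdot x}z\big)=e^{ik\xi\cdot x}\big(ik(\gamma\cdot\xi-I)z+Qz\big).
\end{equation}
Hence $(L+B_k)v_k$ is the sum of $\sum_\alpha e^{ik\omega_\alpha\cdot x}s_\alpha\otimes(Mf)_\alpha$ and of terms of the two types
\[
e^{ik\omega_\alpha\cdot x}(\gamma_j-\omega_{\alpha,j})s_\alpha\otimes\partial_jf_\alpha,\qquad e^{ik(\omega_\alpha-\omega_\beta+\omega_\nu)\cdot x}Z_{\alpha\beta}(s_\beta^*s_\nu)\,s_\alpha\otimes f_\nu,
\]
where $\alpha\neq\beta$ and $\nu\neq\beta$ in the second type. Each of these terms has the form $e^{ik\xi\cdot x}(\gamma\cdot\xi-I)z$, with $\xi$ and $z\in C_0^\infty(\Omega)$ independent of $k$. For the first type this follows from
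\[
(\gamma_j-\omega_{\alpha,j})s_\alpha=-\tfrac12(\gamma\cdot\omega_\alpha-I)\gamma_js_\alpha .
\]
For the second type, $\xi=\omega_\alpha-\omega_\beta+\omega_\nu$ satisfies $|\xi|^2-1=2(\omega_\alpha-\omega_\beta)\cdot(\omega_\nu-\omega_\beta)\neq0$ by \eqref{6.2}, so $\gamma\cdot\xi-I$ is invertible.

Let $u_k$ arise from $v_k$ by subtracting $(ik)^{-1}e^{ik\xi\cdot x}z$ for each of these finitely many terms. Since $B_k+ik$ is locally bounded uniformly in $k$, \eqref{6.3} gives
\[
u_k=v_k+O(k^{-1}),\qquad(L+B_k)u_k=\sum_\alpha e^{ik\omega_\alpha\cdot x}s_\alpha\otimes(Mf)_\alpha+O(k^{-1}).
\]
By the Riemann--Lebesgue lemma, $\|u_k\|\to\|f\|$ and $\|(L+B_k)u_k\|\to\|Mf\|$. Lemma \ref{l6.2} completes the proof.
\end{proof}

It remains to realize $n^{-1}Q_A$ as a compression of a transport system, by means of a Naimark dilation.

\begin{proof}[Proof of Theorem \ref{t6.1}\,$(ii)$]
Let $A$ have rank $N$, and put $\cE=\cS\otimes\bbC^N$. Identify $\bbC^r$ with the orthogonal sum of $2n$ copies of $\cE$, labeled by $(j,\pm)$, $1\leq j\leq n$. To every coordinate in the copy $(j,\pm)$ assign the direction $\pm e_j$. The principal part of $M$ in Lemma \ref{l6.3} is then $\sum_j\Gamma_j\partial_j$, where $\Gamma_j=\pm I$ on the copies $(j,\pm)$ and $\Gamma_j=0$ on the others. Define
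\[
J\colon\cE\to\bbC^r,\quad Jz=n^{-1/2}\big(\tfrac12(I\pm\gamma_j)z\big)_{(j,\pm)} .
\]
Then $J^*J=I$ and $J^*\Gamma_jJ=\gamma_j/n$. Let $\Pi=I-JJ^*$, and let $M_k$ be the operator of Lemma \ref{l6.3} with
\[
Z=n^{-1}J\Big(\sum_j\gamma_jA_j\Big)J^*+ik\Pi .
\]
For $u\in C_0^\infty(\Omega;\cE\otimes\bbC^d)$ put $f_k=Ju-(ik)^{-1}\Pi\sum_j\Gamma_jJ\partial_ju$. Then $f_k\to Ju$ and
\[
M_kf_k=J\big(n^{-1}Q_A+\Phi\big)u+O(k^{-1}).
\]
Since $J$ is an isometry and $\|M_kf_k\|\geq m\|f_k\|$, the assertion follows.
\end{proof}

\section{The Proof of Theorem \ref{t1.1}}\label{s7}

\begin{proof}[Proof of Theorem \ref{t1.1}]
By Lemma \ref{l3.3} with $N=1$, there are $R,m>0$ such that $Q_A\pm\Phi$ are $m$-coercive on $\Omega_R$ for all magnetic $A$. Theorem \ref{t6.1}\,$(i)$, applied to $\Phi$ and to $-\Phi$, shows that $Q+t\Phi$ and its adjoint are $tm$-coercive on $\Omega_R$ for all $t\geq1$. By Corollary \ref{c3.5},
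\[
\ind(L)=\ind(Q+n\Phi).
\]
By Theorem \ref{t6.1}\,$(ii)$, $Q_A+n\Phi$ is $nm$-coercive on $\Omega_R$ for every gauge potential $A$. Theorem \ref{t4.1} provides a locally Lipschitz $V=V^*$ with
\begin{equation}\label{7.1}
\cR_{n\Phi}(V)\geq n^2m^2\ \text{ a.e.\ on }\Omega_R .
\end{equation}
Now \eqref{4.1} gives $|\Phi|\geq m$ a.e.\ on $\Omega_R$. The remaining assertions follow from Theorem \ref{t5.2} for the potential $n\Phi$, because a positive factor does not change the Callias integral.
\end{proof}

\begin{remark}\label{r7.1}
The hypothesis of Theorem \ref{t1.1} lies between two pointwise conditions. It follows from the Riccati inequality \eqref{1.8} for $\Phi$, and by \eqref{7.1} it implies the Riccati inequality for $n\Phi$. We do not know whether the factor $n$ can be removed, that is, whether rank one suffices in Theorem \ref{t1.2}\,$(ii)$. The index formula does not depend on the answer. \hfill$\diamond$
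\end{remark}

\appendix

\section{Counterexamples and the Optimality of the Constant $2$}\label{sA}

The examples are built from the unit vector field
\[
v(x)=\tfrac12\big(e^{iwx_1},e^{-iwx_1},e^{iwx_2},e^{-iwx_2}\big)^\top\in\bbC^4,\quad w\geq0 .
\]
It satisfies $-\Delta v=w^2v$ and $v^*\partial_jv=0$. The map $T=\sum_j\gamma_j\otimes\partial_jv$ from $\cS$ to $\cS\otimes\bbC^4$ obeys $T^*T=w^2$ and $v^*T=0$. Since $(Q(vv^*))=Tv^*+vT^*$, we obtain
\begin{equation}\label{A.1}
\|(Q(vv^*))(x)\|=w,\quad x\in\bbR^n .
\end{equation}
The threshold $w=1$ comes from an elementary inequality.

\begin{lemma}\label{lA.1}
Let $w>1$ and
\[
r(\xi)=\frac12\sum_{\eta\in\{\pm we_1,\pm we_2\}}\frac{1}{1+|\xi+\eta|^2},\quad\xi\in\bbR^n .
\]
Then $\sup_{\xi}r(\xi)<1$.
\end{lemma}
\begin{proof}
As $r$ is continuous and vanishes at infinity, it suffices to show that $r(\xi)<1$ for each $\xi$. Put $t=w^2+|\xi|^2>1$ and $s=1+t$. Then $r(\xi)=\phi(\xi_1^2)+\phi(\xi_2^2)$, where $\phi(y)=s/(s^2-4w^2y)$ is increasing and convex on $[0,|\xi|^2]$. Hence
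\[
r(\xi)\leq\phi(0)+\phi(|\xi|^2)=\frac{1}{1+t}+\frac{1+t}{1+2t+(2w^2-t)^2}.
\]
The right-hand side is less than $1$ if and only if
\[
t^2-t-1+t(2w^2-t)^2>0 .
\]
This is clear for $t\geq2$. For $1<t<2$, the left-hand side exceeds $t^2-t-1+t(2-t)^2=(t-1)^3>0$.
\end{proof}

Let $P_0$ be a smooth map from $S^{n-1}$ to the nonzero orthogonal projections in $\bbC^{d_0}$. Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. Put
\begin{equation}\label{A.2}
P(x)=\chi(|x|)P_0(x/|x|),\qquad\Psi=I-2P^2,\qquad\Phi=I-2P^2\otimes vv^* .
\end{equation}
Both $\Psi$ and $\Phi$ are self-adjoint, belong to $C_b^\infty$, and are unitary for $|x|\geq1$.

\begin{theorem}\label{tA.2}
The potential $\Phi$ in \eqref{A.2} satisfies $\kappa(\Phi)=2w$ and $\cC(\Phi)=\cC(\Psi)$. If $w>1$, then $L=Q+\Phi$ is boundedly invertible.
\end{theorem}
\begin{proof}
The value of $\kappa(\Phi)$ follows from \eqref{A.1} and $\|\partial_jP(x)\|=O(|x|^{-1})$. On a fixed sphere, letting $w$ decrease to $0$ deforms $\Phi$ through unitary matrices into a function that equals $\Psi\oplus I$ in a suitable constant basis. Hence $\cC(\Phi)=\cC(\Psi)$.

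Define the bounded operator $G$ from $L^2(\bbR^n;\cS\otimes\bbC^{d_0})$ to $L^2(\bbR^n;\cS\otimes\bbC^{d_0}\otimes\bbC^4)$ by $Gf=(Pf)\otimes v$. Then
\[
L=Q+I-2GG^*=\big(I-2GG^*(Q+I)^{-1}\big)(Q+I).
\]
For bounded $X,Y$, the operator $I-XY$ is invertible if and only if $I-YX$ is. So it suffices to invert $I-2G^*(Q+I)^{-1}G=I-PKP$, where $K$ is the Fourier multiplier with symbol
\[
\frac12\sum_{\eta\in\{\pm we_1,\pm we_2\}}\big(I+i\gamma\cdot(\xi+\eta)\big)^{-1}.
\]
The real part of this symbol is $r(\xi)I$. Since $\|P\|\leq1$, Lemma \ref{lA.1} gives $\Re(I-PKP)\geq1-\sup r>0$. Therefore $I-PKP$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Item $(i)$ is a special case of Corollary \ref{c5.3}\,$(i)$.

$(ii)$ Suppose that $\kappa(\Phi)=2$ and that $L$ is Fredholm. As $\Phi$ is bounded, $\ind(L)=\ind(Q+t\Phi)$ for $t>1$ close to $1$. The latter index equals $\cC(\Phi)$ by Corollary \ref{c5.3}\,$(i)$.

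For a non-Fredholm example, take $w=1$ and $\Phi=I-2vv^*$, so that $\kappa(\Phi)=2$. For a unit vector $s\in\cS$, the function $u=(I-Q)(s\otimes v)$ satisfies $|u|^2=2$ and
\[
(Q+I)u=(I-\Delta)(s\otimes v)=2s\otimes v=2vv^*u .
\]
Thus $(Q+\Phi)u=0$. Let $0\neq\phi\in C_0^\infty(\Omega_1)$ and $u_k=\phi(\cdot/k)u\in C_0^\infty(\Omega_k)$. Then $\|Lu_k\|/\|u_k\|=O(k^{-1})$, so $L$ is not Fredholm by Lemma \ref{l3.2}\,$(ii)$.

$(iii)$ For $U(\omega)=\pm\gamma\cdot\omega$ on $S^{n-1}$, the form $\tr(U(dU)^{n-1})$ is $\pm(2i)^{\hn}(n-1)!$ times the surface element. The sphere has area $2^n\pi^{\hn}\hn!/(n-1)!$, so $\cC_1(U)=\pm(-1)^{\hn}$. Taking for $I-2P_0$ a direct sum of such maps, we can give $\cC(\Psi)$ in \eqref{A.2} any integer value.

Let $\Phi^{(1)}$ be the potential $\Phi$ of \eqref{A.2} with $w=\kappa/2$ and $\cC(\Phi^{(1)})=q-p$. By Theorem \ref{tA.2}, $Q+\Phi^{(1)}$ is invertible. Let $\Phi^{(2)}$ be a potential of the form $\Psi$ in \eqref{A.2} with $\cC(\Phi^{(2)})=p$. Then $\kappa(\Phi^{(2)})=0$, and $\ind(Q+\Phi^{(2)})=p$ by Theorem \ref{t5.1}. The direct sum $\Phi^{(1)}\oplus\Phi^{(2)}$ has all the required properties.
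\end{proof}

\end{document}
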